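# A direct proof of the Campanato estimates for the planar generalized Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diening, Kaplický and Schwarzacher proved that the stress and the pressure of a planar generalized Stokes flow inherit the BMO and Campanato regularity of the data. We give a short proof based on one linear identity and one pointwise inequality. It works directly with the given solution and needs no regularity theory for the homogeneous system. It also removes the hypothesis that $\varphi''$ is almost monotone.

## 1. The theorem

Let $\mathbb S$ be the space of symmetric $2\times2$ matrices and $\mathbb S_0$ its trace-free subspace. Let $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $\varphi(0)=\varphi'(0)=0$ and

$$0<c_1\varphi'(t)\le t\varphi''(t)\le c_2\varphi'(t)\qquad(t>0).\tag{1}$$

Let $A:\mathbb S\to\mathbb S$ satisfy $A(0)=0$ and, with $c_3,c_4>0$ and for all $P\ne Q$,

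$$\begin{aligned}(A(P)-A(Q)):(P-Q)&\ge c_3\,\varphi''(|P|+|Q|)\,|P-Q|^2,\\ |A(P)-A(Q)|&\le c_4\,\varphi''(|P|+|Q|)\,|P-Q|.\end{aligned}\tag{2}$$

Fix $p\in(1,2]$ and $c_5$ such that

$$\lambda^{c_2}\varphi'(t)\le\varphi'(\lambda t)\le c_5\lambda^{p-1}\varphi'(t)\qquad(0\le\lambda\le1,\ t\ge 0).\tag{3}$$

Integrating (1) shows that $p=\min\{2,1+c_1\}$ is admissible. So is the index $\bar p$ of [1]. Put $p'=p/(p-1)$. The constants in $\lesssim$ and $\sim$ depend only on $c_1,\dots,c_5,p$.

Let $\Omega\subset\mathbb R^2$ be open and $G:\Omega\to\mathbb S$. Let $u\in W^{1,\varphi}(\Omega)$ and $\pi\in L^{\varphi^*}(\Omega)$ be a weak solution of

$$-\operatorname{div}A(Du)+\nabla\pi=-\operatorname{div}G,\qquad\operatorname{div}u=0,\tag{4}$$

where $Du$ is the symmetric gradient. For a disc $B$ of radius $r_B$, let $\langle f\rangle_B$ be the mean of $f$ over $B$, and set

$$\operatorname{osc}_q(f,B)=\big\langle|f-\langle f\rangle_B|^q\big\rangle_B^{1/q},\qquad [f]_{\omega,U}=\sup_{B\subset U}\frac{\operatorname{osc}_1(f,B)}{\omega(r_B)}.$$

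**Theorem.** *There is $\alpha>0$, depending only on $c_1,\dots,c_5,p$, with the following property. Let $0\le\beta<\alpha$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)\le c_\omega\theta^{-\beta}\omega(\theta r)$ for $r>0$ and $0<\theta\le1$. Then, for every disc $B$ of radius $R$ with $2B\subset\Omega$,*

$$[A(Du)]_{\omega,B}+[\pi]_{\omega,B}\le C\Big([G]_{\omega,2B}+\frac{\operatorname{osc}_1(A(Du),2B)}{\omega(R)}\Big),\tag{5}$$

*where $C$ depends only on $c_1,\dots,c_5,p,\beta,c_\omega$.*

The case $\omega(r)=r^\beta$ is the main theorem of Diening, Kaplický and Schwarzacher [1, Theorem 1.1]. The general case is [1, Theorem 3.9]. In Section 6 we also recover their formula for $\alpha$ in terms of the decay rate of homogeneous solutions.

### Previous work

BMO estimates for $p$-Laplace systems are due to DiBenedetto and Manfredi [2] in the superquadratic case, and to [3] for general growth. The proof for (4) in [1] has four parts:

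1. A reverse Hölder inequality, which uses the Sobolev–Poincaré, Korn and Bogovskiĭ estimates in Orlicz spaces from [4, 5].
2. Comparison with a solution $\tilde u$ of the homogeneous system.
3. The theorem of Diening and Kaplický [6] that $V(D\tilde u)\in W^{1,r}_{\rm loc}$ for some $r>2$, with $V$ as defined below. This is where $\varphi''$ must be almost monotone.
4. The argument of [3] that transfers decay from $V$ to $A$, treating degenerate and nondegenerate discs separately.

Later related results include pointwise estimates for the $p$-Laplace system [7], potential estimates for planar generalized Stokes systems [8], and fractional differentiability under Orlicz growth [9]. I know of no simpler proof of the theorem than the one in [1].

### What is new

We write the localized energy as a double integral of stress against strain, with a kernel of size $|x-y|^{-1}$. This gives the energy bound in a few lines. We then insert a third point $z$ into the integral and subtract the values of stress and strain at $z$. The resulting product is controlled by increments of $V(Du)$, however degenerate the equation is. This yields a difference estimate for the inhomogeneous solution itself (Lemma 4), which is the main new step.

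Parts 2 and 3 above are therefore not needed, and neither are the three Orlicz-space estimates in part 1. A normalization replaces the case distinction in part 4. Almost monotonicity of $\varphi''$ is never used.

Several ingredients have known origins. Lemma 2 is a local form of the commutator approach to the div–curl lemma [10]. Hole filling is due to Widman [11]. The equivalences (7) are standard [4] and are reproved here. The normalization is suggested by the quasisymmetry of monotone maps [12]. The final iteration and the pressure estimate are the usual ones, as in [1].

### Facts used without proof

By (1), $\varphi$ and $\varphi^*$ are doubling, and $\varphi^*(\varphi'(t))\sim t\varphi'(t)\sim\varphi(t)$. Hence $A(Du)\in L^{\varphi^*}$, and mollifications converge in $L^\varphi$ and $L^{\varphi^*}$. On bounded sets, (3) gives $L^\varphi\subset L^p$ and $L^{p'}\subset L^{\varphi^*}$.

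We also use three classical inequalities on a disc $B\subset\mathbb R^2$.

- **Sobolev–Poincaré.** $\|f-\langle f\rangle_B\|_{L^2(B)}\le C\|\nabla f\|_{L^1(B)}$.
- **John–Nirenberg** [13]. For $1\le q<\infty$, $\operatorname{osc}_q(f,B)\le C_q\sup_{B'\subset\frac32B}\operatorname{osc}_1(f,B')$.
- **Nečas** [14, Ch. I, Proposition 1.2]. If $\nabla f=\operatorname{div}H$ in distributions and $H\in L^2(B)$, then $f\in L^2(B)$ and $\operatorname{osc}_2(f,B)\le C\operatorname{osc}_2(H,B)$.

## 2. Pointwise inequalities

Put

$$\mu(r)=\varphi'(r)/r,\qquad V(P)=\sqrt{\mu(|P|)}\,P,\qquad f_P(t)=\mu(|P|+t)\,t,$$

with $V(0)=0$. Then $\mu\sim\varphi''$, and by (3), $\mu$ takes comparable values at comparable arguments. The map $V$ is a bijection of $\mathbb S$, and $f_P$ is an increasing bijection of $(0,\infty)$.

For $0<\lambda\le1$ we have $\varrho:=(|P|+\lambda t)/(|P|+t)\in[\lambda,1]$, so (3) gives

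$$f_P(\lambda t)\lesssim\lambda\varrho^{p-2}f_P(t)\le\lambda^{p-1}f_P(t).\tag{6}$$

With $t=|Q-P|>0$ we have

$$|A(Q)-A(P)|\sim f_P(t),\qquad (A(Q)-A(P)):(Q-P)\sim tf_P(t)\sim|V(Q)-V(P)|^2.\tag{7}$$

All but the last relation follow from (2), because $|P|+|Q|\sim|P|+t$. For the last, note that for $r\ge r'\ge0$ and unit matrices $n,n'$,

$$|rn-r'n'|\sim(r-r')+r|n-n'|.$$

By (3), the function $\psi(r)=\sqrt{r\varphi'(r)}$ satisfies $\psi(r)-\psi(r')\sim\psi(r)(1-r'/r)$. Hence $|\psi(r)n-\psi(r')n'|\sim\sqrt{\mu(r)}\,|rn-r'n'|$, as required.

**Normalization.** Given $P_0\in\mathbb S_0$ and $\Lambda>0$, define $t_0$ by $f_{P_0}(t_0)=\Lambda$, and put

$$a(\xi)=\frac{A(P_0+t_0\xi)-A(P_0)}{\Lambda},\qquad b(\xi)=\frac{V(P_0+t_0\xi)-V(P_0)}{\sqrt{\Lambda t_0}}.$$

No constant below depends on $P_0$ or $\Lambda$.

**Lemma 1.** *Let $\xi,\xi',\xi_0\in\mathbb S$ and $d=|b(\xi)-b(\xi_0)|$. Then:*

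- (a) $(a(\xi)-a(\xi_0)):(\xi-\xi_0)\sim d^2$.
- (b) $|a(\xi)-a(\xi_0)|\,|\xi'-\xi_0|\lesssim|b(\xi)-b(\xi_0)|^2+|b(\xi')-b(\xi_0)|^2$.
- (c) $|\xi|^p\lesssim1+|b(\xi)|^2$.
- (d) *If $|b(\xi_0)|\le M$, then* $|a(\xi)-a(\xi_0)|\le C_M(d^{2/p'}+d^2)$.

*Proof.* Part (a) is (7). Part (b) follows from (7) and the inequality $f_P(t)t'\le tf_P(t)+t'f_P(t')$, which holds because $f_P$ is increasing. For $|\xi|\ge1$, (7) and (6) give

$$|b(\xi)|^2\sim|\xi|\,f_{P_0}(t_0|\xi|)/f_{P_0}(t_0)\gtrsim|\xi|^p,$$

which proves (c).

For (d), let $y=|a(\xi)-a(\xi_0)|$ and $t=|\xi-\xi_0|$, so that $yt\sim d^2$. If $t\ge1$, then $y\lesssim d^2$. Suppose $0<t<1$ and put $P=P_0+t_0\xi_0$. By (c), $|\xi_0|\le C_M$. So $|P|+t_0$ and $|P_0|+t_0$ are comparable, and $f_P(t_0)\le C_M\Lambda$. By (6), $y\sim f_P(t_0t)/\Lambda\le C_Mt^{p-1}$. Therefore $y^{p'}=y\cdot y^{1/(p-1)}\le C_M\,yt\le C_Md^2$. ∎

Write $B_r$ for the disc of radius $r$ centred at $0$. When $B_2\subset\Omega$ and $G\in L^{p'}(B_2)$, we use the normalized fields

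$$e=\frac{Du-P_0}{t_0},\qquad s=a(e),\qquad v=b(e),\qquad g=\frac{G-\langle G\rangle_{B_2}}{\Lambda}.\tag{8}$$

Note that $v\in L^2(B_2)$.

## 3. A div–curl identity

Call a pair $T\in L^{\varphi^*}(U;\mathbb S)$, $e\in L^\varphi(U;\mathbb S_0)$ *compatible* if $\operatorname{curl}\operatorname{div}T=0$ and $e=Dw$ for some divergence-free $w$. By (4), the pair $(s-g,e)$ from (8) is compatible. So are its finite differences and its mollifications, where they are defined.

**Lemma 2.** *If $(T,e)$ is compatible on $U$ and $\zeta,\eta\in C_c^\infty(U)$, then*

$$\int\zeta\eta\;T:e=\iint T(x):K(x,y)e(y)\,dx\,dy.$$

*The entries of $K$ are fixed linear combinations of functions $\partial^i\zeta(x)\,\partial^j\eta(y)\,\kappa(x-y)$ with $|i|,|j|\le2$. Each $\kappa$ is a fixed function, smooth away from $0$ and homogeneous of degree $0$ or $-1$.*

*Proof.* Such a kernel has compact support and is $O(|x-y|^{-1})$. By Hölder's inequality, both sides are continuous on $L^{\varphi^*}\times L^\varphi$. After mollifying, we may therefore assume that $T$ and $e$ are smooth.

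For $M\in\mathbb S$ put $M^\circ=(M_{11}-M_{22},\,2M_{12})$. Since $e$ is trace-free, $2\,T:e=T^\circ\cdot e^\circ$. Let

$$L=(L_1,L_2)=(\partial_1^2-\partial_2^2,\ 2\partial_1\partial_2),\qquad L^\perp=(-L_2,L_1).$$

Direct computation gives

$$L\cdot e^\circ=\Delta\operatorname{div}w=0,\qquad L^\perp\cdot T^\circ=2\operatorname{curl}\operatorname{div}T=0.\tag{9}$$

Let $N=c|x|^2\log|x|$ be the fundamental solution of $\Delta^2$. Then

$$LN=2c\,|x|^{-2}(x_1^2-x_2^2,\ 2x_1x_2).$$

Thus $LN$ and $L^\perp N$ are homogeneous of degree $0$ and belong to $W^{1,1}_{\rm loc}$.

Put $F=\zeta T^\circ$ and $H=\eta e^\circ$. Since $L_1^2+L_2^2=\Delta^2$, we have $\Delta^2H=L(L\cdot H)+L^\perp(L^\perp\cdot H)$. Convolve with $N$, pair with $F$, and integrate by parts in the last term:

$$\int F\cdot H=\int F\cdot\big(LN*(L\cdot H)\big)+\int H\cdot\big(L^\perp N*(L^\perp\cdot F)\big).\tag{10}$$

Expand $L\cdot H$ and $L^\perp\cdot F$ by the rule

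$$\partial_i\partial_j(\eta f)=\eta\,\partial_i\partial_jf+\partial_i(f\partial_j\eta)+\partial_j(f\partial_i\eta)-f\,\partial_i\partial_j\eta.$$

The contributions of the first term cancel by (9). In the next two terms, move the outer derivative onto $LN$ or $L^\perp N$. Then (10) has the stated form. ∎

## 4. Two consequences of the identity

From now on $e,s,v,g$ are the fields (8).

**Lemma 3 (energy).** *If $\|s\|_{L^1(B_2)}+\|g\|_{L^{p'}(B_2)}\lesssim1$, then $\int_{B_1}(|v|^2+|e|^p)\lesssim1$.*

*Proof.* Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$, $\eta=1$ on $B_1$ and $|\nabla\eta|\le2$. Fix $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $\operatorname{supp}\eta$. Let $m=\lceil4p'\rceil$, so that $(m-4)p\ge m$. Put

$$I=\int\eta^m|v|^2,\qquad Y=\|\eta^{m-4}e\|_{L^p}.$$

By Lemma 1(c), $Y\lesssim(1+I)^{1/p}$.

Apply Lemma 2 to $(s-g,e)$ with the cutoffs $\zeta$ and $\eta^m$. The kernel satisfies $|K(x,y)|\lesssim\eta(y)^{m-2}/|x-y|$. By Hölder's inequality and Young's convolution inequality, the terms containing $g$ are $\lesssim Y$. So Lemma 1(a) gives

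$$I\lesssim Y+\iint_{B_2\times B_2}\eta(y)^{m-2}\,\frac{|s(x)|\,|e(y)|}{|x-y|}\,dx\,dy.$$

Let $0<\delta\le1/4$. The region $|x-y|\ge\delta\eta(y)^2$ contributes at most $\delta^{-1}\|s\|_{L^1}\|\eta^{m-4}e\|_{L^1}\lesssim Y/\delta$.

In the remaining region we have $\eta(y)\le2\eta(x)$, and hence also $|x-y|<4\delta\eta(x)^2$. By Lemma 1(b) with $\xi_0=0$,

$$|s(x)|\,|e(y)|\lesssim|v(x)|^2+|v(y)|^2.$$

Integrate the first term in $y$ and the second in $x$, using $\int_{B_r}|k|^{-1}dk\sim r$. This shows that the region contributes $\lesssim\delta I$.

Fixing $\delta$ small, we obtain $I\lesssim Y\lesssim(1+I)^{1/p}$. Since $p>1$, both $I$ and $Y$ are $\lesssim1$. ∎

Write $\tau_hf(x)=f(x+h)-f(x)$ and

$$E(r)=\operatorname{osc}_2(v,B_r)^2,\qquad\varepsilon=\|g\|_{L^{p'}(B_1)}\|e\|_{L^p(B_1)}.$$

**Lemma 4 (differences).** *For $|h|\le r\le1/2000$,*

$$\int_{B_r}|\tau_hv|^2\lesssim|h|^2E(2000r)+\varepsilon.$$

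*Proof.* Let $0\le\sigma\le4/3$, $0<\varrho\le1/20$ and $M\ge0$. We claim that

$$\int_{B_{10\varrho}}|\tau_hv|^2\lesssim M(|h|/\varrho)^\sigma+\varepsilon\quad\text{for all }|h|\le10\varrho\tag{11}$$

implies

$$\int_{B_\varrho}|\tau_hv|^2\lesssim M(|h|/\varrho)^{\sigma+2/3}+\varepsilon\quad\text{for all }|h|\le\varrho.\tag{12}$$

By the triangle inequality, (11) holds with $\sigma=0$, $\varrho=100r$ and $M=r^2E(2000r)$. The lemma then follows by applying the claim with $(\varrho,\sigma)=(100r,0)$, $(10r,2/3)$ and $(r,4/3)$.

To prove the claim, dilate so that $\varrho=1$. This divides the integrals, $M$ and $\varepsilon$ by $\varrho^2$. Fix $\zeta=\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $0<|h|\le1$, apply Lemma 2 to $(\tau_h(s-g),\tau_he)$. By the inequalities of Hölder and Young, the terms containing $g$ are $\lesssim\varepsilon$. So Lemma 1(a) gives

$$\int_{B_1}|\tau_hv|^2\lesssim|\mathcal I|+\varepsilon,\qquad\mathcal I=\iint\tau_hs(x):K(x,y)\,\tau_he(y)\,dx\,dy.\tag{13}$$

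*Inserting a third point.* Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. For $z\in\mathbb R^2$ and $X=(k,l)\in\mathbb R^2\times\mathbb R^2$, put

$$K_z(k,l)=K(z+k,z+l)\,\frac1{|k-l|^2}\,\rho\Big(\frac{k}{|k-l|}\Big),$$

with the value $0$ when $k=l$. Then $\int K_z(x-z,y-z)\,dz=K(x,y)$ for $x\ne y$.

Where $K_z(X)\ne0$, we have $|k|\le|k-l|\le4$. Hence $|l|\le8$, $|z|\le6$ and $|k-l|\sim|X|$ there. So $K_z$ is smooth on $\mathbb R^4\setminus\{0\}$, and uniformly in $z$,

$$|\nabla_X^jK_z(X)|\lesssim|X|^{-3-j}\qquad(j=0,1,2).\tag{14}$$

In $\mathcal I$, insert the integral over $z$ and substitute $x=z+k$, $y=z+l$. We have

$$\tau_hs(z+k)=\tau_{k+h}s(z)-\tau_ks(z),\qquad\tau_he(z+l)=\tau_{l+h}e(z)-\tau_le(z).$$

Shifting the variables $k$ and $l$ therefore gives

$$\mathcal I=\int_{\mathbb R^4}\int_{B_6}\tau_ks(z):K_z^h(k,l)\,\tau_le(z)\,dz\,dX,\tag{15}$$

where

$$K_z^h(k,l)=K_z(k-h,l-h)-K_z(k-h,l)-K_z(k,l-h)+K_z(k,l).$$

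Only $|k|,|l|\le9$ contribute. For these, Lemma 1(b) with $\xi_0=e(z)$ and hypothesis (11) give

$$\int_{B_6}|\tau_ks|\,|\tau_le|\,dz\lesssim\int_{B_6}\big(|\tau_kv|^2+|\tau_lv|^2\big)\,dz\lesssim M|X|^\sigma+\varepsilon.\tag{16}$$

Since $|X|^{-3}$ is locally integrable in $\mathbb R^4$, this also shows that all the integrals just rearranged converge absolutely.

*Estimating the kernel.* Let $W(X)=\sup_z|K_z^h(X)|$, which vanishes for $|X|>13$. By (14) with $j=0$, we have $\int_{|X|\le2|h|}W\lesssim|h|$. Since $K_z^h$ is a second difference, (14) with $j=2$ gives $W(X)\lesssim|h|^2|X|^{-5}$ for $|X|\ge2|h|$. Hence

$$\int_{\mathbb R^4}W(X)\,|X|^\sigma\,dX\lesssim|h|^{1+\sigma}+\int_{|h|}^{13}|h|^2t^{\sigma-2}\,dt\lesssim|h|^{\sigma+2/3}.$$

Here we used $|h|^2t^{\sigma-2}\le|h|^{\sigma+2/3}t^{-2/3}$, which holds for $t\ge|h|$ and $\sigma\le4/3$. The case $\sigma=0$ also gives $\int W\lesssim1$.

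By (15) and (16), $|\mathcal I|\lesssim M|h|^{\sigma+2/3}+\varepsilon$. Together with (13), this proves (12). ∎

## 5. Proof of the theorem

### Step 1. Hole filling

We show that there is $\gamma>0$, depending only on $c_1,\dots,c_5,p$, such that

$$E(t)\lesssim t^{2\gamma}E(1)+\varepsilon t^{-2}\qquad(0<t\le1).\tag{17}$$

Let $\delta\le1/2000$ be a constant to be fixed below. We may assume $t\le\delta$, since otherwise $E(t)\le\delta^{-2}E(1)$. Put

$$F(x)^2=\frac1{t^2|B_t|}\int_{B_t}|\tau_hv(x)|^2\,dh,\qquad J(r)=\int_{B_r}F^2.$$

Lemma 4 gives

$$J(r)\lesssim E(2000r)+\varepsilon t^{-2}\qquad(t\le r\le1/2000).\tag{18}$$

The mollification $v_t$ of $v$ at scale $t$ satisfies $|\nabla v_t|+|v-v_t|/t\lesssim F$ pointwise. The Sobolev–Poincaré inequality for $v_t$ thus gives

$$E(r)\lesssim r^{-2}\Big(\int_{B_r}F\Big)^2+\frac{t^2}{r^2}J(r)\qquad(t\le r\le\delta).\tag{19}$$

In particular, $E(t)\lesssim J(t)$.

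Suppose $t/\delta\le r\le\delta$. Split the integral in (19) over $B_{\delta r}$ and $B_r\setminus B_{\delta r}$, and apply Cauchy–Schwarz to each part. This gives

$$E(r)\lesssim\delta^2J(r)+J(r)-J(\delta r).$$

Since $J(\delta r)\le J(r/2000)$, (18) yields

$$J(\delta r)\le C_0\big(\delta^2J(r)+J(r)-J(\delta r)+\varepsilon t^{-2}\big),$$

with $C_0$ independent of $\delta$ and $t$. Fix $\delta$ with $C_0\delta^2\le\frac12$, and define $\gamma>0$ by $\delta^{2\gamma}=(C_0+\frac12)/(C_0+1)$. Then

$$J(\delta r)\le\delta^{2\gamma}J(r)+\varepsilon t^{-2}.$$

Choose $n\ge1$ with $\delta^{n+1}<t\le\delta^n$, and iterate over $r=\delta,\dots,\delta^{n-1}$. We obtain

$$E(t)\lesssim J(\delta^n)\lesssim t^{2\gamma}J(\delta)+\varepsilon t^{-2}.$$

Finally, $J(\delta)\le J(1/2000)\lesssim E(1)+\varepsilon t^{-2}$ by (18). This proves (17).

### Step 2. Decay of the stress

Put $S=A(Du)$ and $\alpha=2\gamma/p'$. Let $B'\subset\Omega$ be a disc with $G\in L^{p'}(B')$, and let $0<\theta\le\frac12$. We show that

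$$\operatorname{osc}_1(S,\theta B')\lesssim\theta^\alpha\Lambda,\qquad\text{where }\ \Lambda=\operatorname{osc}_1(S,B')+\theta^{-2-2\gamma}\operatorname{osc}_{p'}(G,B').\tag{20}$$

By translation and dilation, assume $B'=B_2$. We may also assume $\Lambda>0$. The inequality $|S-\langle S\rangle_{B_2}|\le\operatorname{osc}_1(S,B_2)$ holds on a subset of $B_2$ of positive measure. Choose $x_0$ in this set with $P_0:=Du(x_0)\in\mathbb S_0$.

Normalize as in (8) with this $P_0$ and this $\Lambda$. Then

$$\|s\|_{L^1(B_2)}\lesssim1,\qquad\|g\|_{L^{p'}(B_2)}\lesssim\theta^{2+2\gamma}.$$

Lemma 3 gives $\int_{B_1}|v|^2\lesssim1$ and $\varepsilon\lesssim\theta^{2+2\gamma}$. By (17),

$$E(r)\lesssim r^{2\gamma}\qquad(\theta\le r\le1).\tag{21}$$

For $r/2\le r'\le r$ we have $|\langle v\rangle_{B_{r'}}-\langle v\rangle_{B_r}|\le2E(r)^{1/2}$. Summing over dyadic radii and using (21) gives $|\langle v\rangle_{B_{2\theta}}|\lesssim1$.

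Choose $\xi_0$ with $b(\xi_0)=\langle v\rangle_{B_{2\theta}}$. Lemma 1(d) and Jensen's inequality give

$$\big\langle|s-a(\xi_0)|\big\rangle_{B_{2\theta}}\lesssim E(2\theta)^{1/p'}+E(2\theta)\lesssim\theta^\alpha.$$

Since $S=A(P_0)+\Lambda s$, this proves (20).

### Step 3. Iteration

Constants may now also depend on $\beta$ and $c_\omega$. Let $\mathcal R$ be the expression in parentheses in (5), which we may assume is finite.

For $x\in\frac32B$ and $r\le R/4$, put $\Psi(r)=\operatorname{osc}_1(S,B_r(x))/\omega(r)$. Since $B_{3r/2}(x)\subset2B$, the John–Nirenberg inequality gives $\operatorname{osc}_{p'}(G,B_r(x))\lesssim\omega(r)\mathcal R$. So (20) yields

$$\Psi(\theta r)\le C\theta^{\alpha-\beta}\Psi(r)+C_\theta\mathcal R.$$

Fix $\theta$ with $C\theta^{\alpha-\beta}\le\frac12$.

Every disc $B'\subset2B$ of radius at least $\theta R/4$ satisfies

$$\operatorname{osc}_1(S,B')\lesssim\operatorname{osc}_1(S,2B)\lesssim\omega(r_{B'})\,\mathcal R.$$

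Iterating from the radii in $[\theta R/4,R/4]$, we get $\Psi(r)\lesssim\mathcal R$ for all $r\le R/4$. These two bounds give

$$[S]_{\omega,\frac32B}\lesssim\mathcal R.$$

### Step 4. The pressure

By (4), $\nabla\pi=\operatorname{div}(S-G)$. If $B'\subset B$ is a disc, then $\frac32B'\subset\frac32B$. The inequalities of Nečas and John–Nirenberg give

$$\operatorname{osc}_1(\pi,B')\lesssim\operatorname{osc}_2(S-G,B')\lesssim\omega(r_{B'})\,[S-G]_{\omega,\frac32B}\lesssim\omega(r_{B'})\,\mathcal R.$$

This completes the proof of the theorem. ∎

## 6. Supplement: the value of the exponent

In [1, Theorem 3.9], the exponent is expressed through the decay rate of homogeneous solutions. Our argument gives the same range. This statement concerns homogeneous solutions, so its proof uses one. It is not needed for the theorem above.

**Proposition.** *Let $\gamma>0$ be any exponent such that all weak solutions $\tilde u$ of (4) in $B_1$ with $G=0$ satisfy*

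$$\operatorname{osc}_2(V(D\tilde u),B_r)\le C_\gamma\,r^\gamma\operatorname{osc}_2(V(D\tilde u),B_1)\qquad(0<r\le1).$$

*Then the theorem holds with $\alpha=2\gamma/p'$, and $C$ depends also on $\gamma$ and $C_\gamma$.*

*Proof.* Step 1 was used only to obtain (21). It therefore suffices to prove (21) for this $\gamma$, in the setting of Step 2.

Let $\tilde u\in u+W_0^{1,\varphi}(B_1)$ solve (4) in $B_1$ with $G=0$. It exists by the Browder–Minty theorem on monotone operators and Korn's inequality $\|\nabla w\|_{L^\varphi}\lesssim\|Dw\|_{L^\varphi}$ on $W_0^{1,\varphi}(B_1)$ [5]. Put

$$\tilde e=(D\tilde u-P_0)/t_0,\qquad\tilde v=b(\tilde e),\qquad Z=\int_{B_1}|v-\tilde v|^2.$$

Test both equations with $u-\tilde u$. Lemma 1(a), Lemma 1(c) and Lemma 3 give

$$Z\lesssim\int_{B_1}g:(e-\tilde e)\lesssim\theta^{2+2\gamma}(1+Z)^{1/p}.$$

Hence $Z\lesssim1$, and then $Z\lesssim\theta^{2+2\gamma}$. In particular $\int_{B_1}|\tilde v|^2\lesssim1$. For $\theta\le r\le1$ we conclude that

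$$E(r)\lesssim\operatorname{osc}_2(\tilde v,B_r)^2+r^{-2}Z\lesssim r^{2\gamma},$$

which is (21). ∎

With $p=\bar p$, this is the range $\beta<2\gamma/\bar p'$ of [1].
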